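\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{array}

\newcommand{\Pf}{{\em Proof}. }
\newcommand{\EPf}{\hfill$\square$\medskip}

\newcommand{\SU}[1]{\mathsf{SU}(#1)}
\newcommand{\U}[1]{\mathsf{U}(#1)}
\newcommand{\UF}[1]{\mathsf{U}_{\mathbb F}(#1)}
\newcommand{\SP}[1]{\mathsf{Sp}(#1)}
\newcommand{\SO}[1]{\mathsf{SO}(#1)}
\newcommand{\OG}[1]{\mathsf{O}(#1)}
\newcommand{\Spin}[1]{\mathsf{Spin}(#1)}
\newcommand{\G}{\mathsf{G}_2}
\newcommand{\T}{\mathsf{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{H}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Herm}{\mathrm{Herm}_0}

\newtheorem*{thm}{Theorem}
\newtheorem{lem}{Lemma}

\title{Reducible representations with $Sp(1)^k$-reductions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{57S15, 22E46, 53C35}

\begin{document}

\begin{abstract}
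We determine, up to orbit-equivalence, all representations of connected
compact Lie groups that have the same orbit space as a representation of a
compact group locally isomorphic to $\SP1^k$. This removes the
irreducibility hypothesis from a theorem of Gorodski and Gozzi. Apart from
polar factors and an explicit list of exceptions, these representations are
assembled from an arbitrary representation of $\SP1^l$ and from blocks
attached to quaternion-K\"ahler symmetric spaces of rank four and real
Grassmannians of rank three.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to complete one step of the program of Gorodski
and Lytchak~\cite{GL}, which compares representations of compact Lie groups
through the metric geometry of their orbit spaces. Representations with
isometric orbit spaces are called \emph{quotient-equivalent}. If one of the
two groups has smaller dimension, its representation is a \emph{reduction}
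of the other.

The representations that reduce to finite groups are the polar ones,
classified for connected groups by Dadok~\cite{D}. The next two levels have
been settled for irreducible representations. Reductions to finite extensions
of tori are treated in~\cite{GL2}. Reductions to finite extensions of
$\SP1^k$ are treated by Gorodski and Gozzi~\cite{GG}, who find that $k=3$ and
that the representation comes from a quaternion-K\"ahler symmetric space.
Less is known in the reducible case. There are partial results on toric
reductions~\cite{PP,Pa}. For simple groups, \cite{GKW} lists the
representations whose orbit space has boundary, which is necessary for a
reduction to exist. Here we solve the problem for $\SP1^k$ with no assumption
of irreducibility or minimality.

Say that a compact Lie group is \emph{of type $\SP1^k$} if its Lie algebra is
$\mathfrak{sp}(1)^k$. A \emph{block} is one of the following representations
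$(L,E)$. The group $Z$ acts on $E$ and commutes with $L$, and $(N,B)$ is the
principal isotropy reduction of $(L,E)$.
{\small
\[ \begin{array}{|c|c|c|c|c|}
\hline
L & E & Z & N & B\\
\hline
\SO n,\ n\geq4 & \R^n\otimes\R^3 & \SO3 & \OG3 & \R^3\otimes\R^3\\
\SO n,\ n\geq5 & \R^n\otimes\R^4 & \SO4 & \OG4 & \R^4\otimes\R^4\\
\SP3,\ \SU6,\ \Spin{12},\ \mathsf E_7 & \Q^7,\ \Q^{10},\ \Q^{16},\ \Q^{28}
 & \SP1 & \mathfrak S_3\ltimes\SP1^3 & \otimes^3\C^2\\
\hline
\end{array}\]}
Take any representation $U$ of $Q=\SP1^l$, blocks $(L_i,E_i)$ for
$1\leq i\leq r$, and any homomorphisms $Q\to Z_i$, where $l,r\geq0$. We call
the resulting representation of $Q\times L_1\times\cdots\times L_r$ on
$U\oplus E_1\oplus\cdots\oplus E_r$ \emph{standard}.

\begin{thm}
A representation $\tau:H\to\OG W$ of a connected compact Lie group is
quotient-equivalent to a representation $\rho:G\to\OG V$ of a group of type
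$\SP1^k$, for some $k\geq0$, if and only if it is orbit-equivalent to a direct
product of polar representations, standard representations and
representations from the following table.
{\small\rm
\[ \begin{array}{|r|c|c|c|}
\hline
 & H & W & \text{Conditions}\\
\hline
1 & \UF p & \Herm(p,\F)\oplus\F^p & p=3,4\\
2 & \UF n\times\UF p & \F^n\otimes\F^p\oplus\F^p & 2\leq p\leq4,\ n\geq p,\text{ or}\\
  & & & n\in\{1,3\},\ p>n\\
3 & \SO n & \Lambda^2\R^n\oplus\R^n & n=6,7,8\\
4 & \U n & \Lambda^2\C^n\oplus\C^n & n=4,6,7,8\\
5 & \U n\times\SU4 & \C^n\otimes\C^4\oplus\R^6 & n\geq2\\
6 & \T^2\times\SU4 & \C^4\oplus\C^4\oplus\R^6 & \\
7 & \SP1\times\Spin{12} & \Q\otimes\Q^{16}\oplus\R^{12} & \\
8 & \SO2^j\times\Spin7 & \R^2\otimes\R^8\oplus\R^7 & j=0,1\\
9 & \SO2^j\times\Spin8 & \R^2\otimes\R^8_+\oplus\R^2\otimes\R^8_- & j=0,2\\
10 & \Spin8 & m\R^8\oplus\R^8_+\oplus\R^8_- & m=1,2\\
11 & \UF n\times\UF2 & \F^n\otimes\F^2\oplus\Herm(2,\F) & n\geq2\\
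12 & \UF m\times\UF n\times\UF2 & (\F^m\oplus\F^n)\otimes\F^2 & m,n\geq2\\
13 & \SP n\times\SP2 & \Q^n\otimes\Q^2\oplus2\R^5 & n\geq2\\
14 & \SP n\times\Spin4 & \Q^n\otimes(\Q_+\oplus\Q_-)\oplus\R^4 & n\geq2\\
15 & \SP n\times\SP1\times\T^2 & \Q^n\otimes\Q\oplus\C^{2n}\oplus\C^2 & n\geq2\\
16 & \SP n\times\U2\times\SP1^c & \C^{2n}\otimes\C^2\oplus\mathcal T_c & n\geq2,\ c\geq0\\
17 & \SO n & 2\R^n & n\geq5\\
18 & \U1\times\SP1^{n-1}\times\U1 & \Q\oplus\cdots\oplus\Q=\Q^n & n\geq3\\
19 & \U1\times\Spin{10} & \C^{16}\oplus\R^{10} & \\
20 & \U2\times\SP n & \C^2\otimes\C^{2n} & n\geq2\\
21 & \SP1\times\SP n & \mathrm S^3\C^2\otimes_{\Q}\Q^n & n\geq2\\
22 & \SO2\times\Spin9 & \R^2\otimes\R^{16} & \\
23 & \SO3\times\G & \R^3\otimes\R^7 & \\
\hline
\end{array}\]}
\end{thm}

In the table $\F=\C$ or $\Q$, the group $\UF n$ is $\U n$ or $\SP n$, and
$\Herm$ denotes traceless Hermitian matrices. In rows 6, 15 and 19 the torus
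acts by independent scalars on the summands written as complex spaces.
In row~18 the action is $x_i\mapsto q_{i-1}x_i\bar q_i$ with $q_0,q_n\in\U1$.
The \emph{tail} $\mathcal T_c=\Q^c\oplus\operatorname{Im}\Q$ carries the action
$x_i\mapsto q_{i-1}x_i\bar q_i$, $u\mapsto q_cu\bar q_c$ of $\SP1^{c+1}$; in
row~16, $q_0$ lies in $\SU2\subset\U2$.

Among irreducible representations, the non-polar standard ones with $r>0$ are
the five entries of~\cite{GG}, and rows 20--23 appear in addition. For these
four rows $G^0$ acts reducibly on $V$. The proof in~\cite{GG} tacitly
excludes this possibility, which does not arise when $\rho$ is a minimal
reduction~\cite{GL}.

The proof goes as follows. We regard $V$ as a hypergraph on the simple factors
of $G^0$, and use the dimension formulas of~\cite{GL,GG} to find all possible
boundary strata of $V/G$. If there is no boundary, an argument in equivariant
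cohomology shows that $H$ itself is of type $\SP1^k$. If all the boundary comes
from blocks, we recover them in $W$ by Thorbergsson's theorem, an idea taken
from~\cite{GL2,GG}, and are back in the first case. In the few remaining
families we compare slice representations, and this produces the table.

Our terminology is that of~\cite{GL}.

\section{Structure of the examples}

In this section we prove the ``if'' part of the Theorem. Polar
representations give $k=0$, and the property passes to direct products.

\subsection{The standard representations}\label{std}
The isometry $E/L=B/N$ is $Z$-equivariant; see~\cite{GG} for the exceptional
blocks. Hence a standard representation is quotient-equivalent to that of
$Q\times N_1\times\cdots\times N_r$ on $U\oplus B_1\oplus\cdots\oplus B_r$.

For later use, note that $(L\cdot Z,E)$ is the isotropy representation of a
symmetric space with root system $\sf B_3$, $\sf B_4$ or $\sf F_4$. The long
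roots have multiplicity one, and they are the roots of
$(N^0\cdot Z,B)=(\SO p\times\SO p,\R^p\otimes\R^p)$. The walls of the short
roots correspond to the mirrors of the reflections of $N/N^0$ on $B/N^0$.
The short root spaces in $\mathfrak l\oplus\mathfrak z$ generate
$\mathfrak l$. This is clear for $\SO n$. In the other cases their sum is the
orthogonal complement of a subalgebra containing $\mathfrak z$, so it generates
an ideal of the simple algebra $\mathfrak l$.

\subsection{Real forms}
We use a variant of the Luna--Richardson--Straume reduction; compare~\cite{St}.

\begin{lem}\label{fix}
Let a compact group $A\subset\OG W$ normalize $H$, and assume that $W^A$ meets
every $H$-orbit. If the principal orbits meet $W^A$ in the orbits of a compact
group $N\subset\OG{W^A}$, then $W/H=W^A/N$. If $H$ has trivial principal
isotropy, the centralizer of $A$ in $H$ is such a group $N$.
\end{lem}

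\Pf The groups $H$ and $HA$ have the same orbits, so $A$ acts trivially on the
normal space at a principal point $p\in W^A$. Shortest segments from $p$ to
other orbits therefore lie in $W^A$. Such points $p$ are dense in $W^A$, which
gives the isometry. Finally, if $p$ and $hp$ lie in $W^A$, then
$aha^{-1}p=hp$ for all $a\in A$. \EPf

In rows 2 and 5, reducing a principal isotropy group allows us to assume
$n\leq p\leq n+1$ and $n\leq4$, respectively. We postpone row~5 with $n=2$.
The effective principal isotropy group is then trivial in rows 1--6.
Choose $A$ as follows.
\begin{itemize}
\item Rows 1, 2, 5, 6: the automorphism group of the real algebra $\C$ or $\Q$,
acting entrywise.
\item Row 3: the group generated by $(x,v)\mapsto(-gx,gv)$, where
$g=\mathrm{diag}(1,-1,1,\ldots)$.
\item Row 4: the group generated by complex conjugation and the maps
$(x,v)\mapsto(g_tx,\bar tg_tv)$, where $g_t=\mathrm{diag}(t,\bar t,t,\ldots)$
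and $|t|=1$.
\end{itemize}
Every orbit meets $W^A$: put the components other than the last in normal form,
and then move the last one by their stabilizer. The centralizer of $A$ is,
in the six rows and up to local isomorphism,
\begin{gather*}
\OG p,\qquad \OG n\times\OG p,\qquad
\OG{\lceil n/2\rceil}\times\OG{\lfloor n/2\rfloor}\ \ (\text{rows 3 and 4}),\\
\SO n\times\SO4,\qquad \SO4.
\end{gather*}
It is of type $\SP1^k$ except in two cases. One is
$(\OG1\times\OG2,2\R^2)$, which is a reduction of $(\OG1\times\OG3,2\R^3)$.
The other is $(\OG2\times\OG2,\R^2\otimes\R^2\oplus\R^2)$, which the argument
for row~3 exhibits as a reduction of $(\OG4,\Lambda^2\R^4\oplus\R^4)$.

In row 7 the principal isotropy group of the first summand is, up to central
elements, $\SU2^3\cdot Q_8$~\cite[\S2.2]{GG}. Here $\SU2^3$ acts on
$\R^{12}=\Q^3$ by left multiplications. The quaternion group $Q_8$ lies
diagonally in the product of the $\SP1$-factor and the group of right
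multiplications. The stabilizer of $(1,1,1)$ is finite and acts on $\Q^3$ by
conjugation with $Q_8$. Its normalizer has Lie algebra $\mathfrak{so}(3)^4$.

\subsection{Cycles}\label{cyc}
The \emph{cycle} of length $n\geq2$ is the action
$x_i\mapsto q_{i-1}x_i\bar q_i$ of $\SP1^n$ on $\Q^n$, with indices mod~$n$.
Its orbits are separated by the $|x_i|$ and
$f=\operatorname{Re}(x_1\cdots x_n)$. By Lemma~\ref{fix} its orbit space is
$\C^n/\Theta_n$, where $\Theta_n$ is generated by the maximal torus of $\SU n$
and complex conjugation. The sign change $f\mapsto-f$ and the symmetries of
the $n$-gon are induced by linear maps normalizing $\SP1^n$. So any quotient of
$\C^n/\Theta_n$ by a group of such isometries has the required form.

Row 10 with $m=1$ has principal isotropy group $\SU3$ and reduces to
$\C^3/\Theta_3$. In row~18, let $A$ be generated by conjugation with $j$; we
obtain $\C^n/\Theta_n$ modulo the sign change. In row~23 the orbits are
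separated by the singular values and the value of the $\G$-invariant $3$-form.
The diagonal $\Z_2^2\subset\SO3\times\SU3$ has fixed space $\C^3$, on which
that form restricts to $f$. We obtain $\C^3/\Theta_3$ modulo $\mathfrak S_3$.

Row 5 with $n=2$ and row 19 have principal isotropy groups $\U1$ and $\SU3$.
Both reduce to finite extensions of row~18 with $n=3$, and by
\cite[Prop.~1.2]{GL} these extensions are generated by reflections. The
possible reflections are the exchange of the two outer summands and the flip of
the interval of values of $|f|/|x_1x_2x_3|$. The flip does not occur. Indeed, a
principal isotropy group of the first summand acts on $\R^6=\R^2\oplus\R^4$,
resp.\ $\R^{10}=\R^2\oplus\R^8$, with a quadrant as orbit space, and the flip
would halve this angle.

In rows 17 and 20--22 the quotient of the unit sphere is a hemisphere of
$S^2(\frac12)$, modulo a finite group of isometries~\cite{St},
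\cite[\S3]{GL3}. These spaces are obtained from $(\SO3,\R^3\otimes\R^2)$ and
finite subgroups of $\OG2$.

\subsection{Hopf cones}\label{hopf}
Let $Y^m$ be $\R^m$ with the $\OG m$-invariant metric of the cone over
$S^{m-1}(\frac12)$. Thus $\C^2/\U1=Y^3$ and $\Q^2/\SP1=Y^5$. For $n\geq2$,
\begin{equation}\label{hemi}
(\F^n\otimes\F^2)/\UF n=Y^{a+1}/\OG1,\qquad a=1+\dim_{\R}\F,
\end{equation}
and $\UF2$ acts on this space through $\SO a$~\cite[\S3]{GL3}.
Lemma~\ref{fix} and its proof remain valid for linear actions on products of
such cones and Euclidean spaces. Moreover, let $\Gamma\subset\OG5\times\OG U$ be
of type $\SP1^k$. Then $(Y^5\times U)/\Gamma$ has the required form as soon as
$\Gamma\cap(\SO5\times\OG U)$ has the same orbits as $\Gamma$, because $\SO5$
lifts to $\SP2$.

Rows 11 and 13 give $(Y^{a+1}\times m\R^a)/(\OG a\times\OG1)$ with $m=1,2$.
This space does not depend on $a\geq3$, and we take $a=4$.
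Row~14 gives $(Y^{a+2}\times\R^a)/(\OG a\times\OG1)$ with $a=4$, and we replace
$a$ by $3$. Row~15 gives $(Y^{4+2}\times\C^2)/(\U2\times\U1\times\OG1)$.
Complex conjugation reduces it to the preceding space with $a=2$, divided
further by $\pm1$ on $\R^a$; again we pass to $a=3$.

Row~16 gives $(Y^{3+2}\times\mathcal T_c)/(\SP1^{c+1}\times\OG1^2)$. Here we may
adjoin the orbit-preserving map that is $-1$ on $\R^3\subset Y^5$ and on
$\operatorname{Im}\Q\subset\mathcal T_c$, and then the criterion applies.
Row~12 gives $(Y^{a+1}\times Y^{a+1})/(\OG a\times\OG1^2)$. Passing to $a=2$,
we get $\C^4/\Theta_4$ modulo two disjoint transpositions, which we may take to
be the symmetries $(13)$ and $(24)$ of the square.

Finally, rows 8 and 9 with $j=0$ and row 10 with $m=2$ have principal isotropy
group $\SU2$. They reduce to connected groups of type $\SP1^2$, $\SP1^3$ and
$\SP1^3$. Adding the factors $\SO2$ turns the first two reductions into rows 11
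and 12 with $\F=\C$ and $m=n=2$.

\section{Proof of the Theorem}

From now on $X=W/H=V/G$ is as in the Theorem. We may assume that the isometry
matches the origins. We pass freely to effective groups and to finite covers.

\subsection{Preliminaries}
A \emph{face} of $X$ is a stratum of codimension one. Let $c_W(x)$ denote the
codimension in $W$ of the orbit $x$. The \emph{multiplicity} of a face in $W$ is
the value $m$ of $c_W-\dim X$ on it; the preimage of the face has codimension
$m+1$. We shall use the following known facts. The first three hold for any two
quotient-equivalent representations.

\begin{itemize}
\item[(F1)] An invariant decomposition $V=V_1\oplus V_2$ yields one
$W=W_1\oplus W_2$ with $V_i/G=W_i/H$~\cite[\S5]{GL}. If $q\in V_1$ and
$p\in W_1$ lie over the same point, comparison of tangent cones shows that the
slice representations are quotient-equivalent, and that $V_2/G_q=W_2/H_p$.
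\item[(F2)] If $V/G^0$ has no boundary, then $\dim V\leq\dim W$
\cite[Prop.~1.1]{GL}; in particular, $G$ has trivial effective principal
isotropy. Applied to slices, this gives $c_V=c_W$ on $X\setminus\partial X$.
\item[(F3)] If $H$ is connected, all faces have positive multiplicity in $W$,
and hence in all its slices~\cite{Lyt}. Moreover, $G/G^0$ acts on $V/G^0$ as a
group generated by reflections~\cite[Prop.~1.2]{GL}.
\item[(F4)] A connected linear group transitive on $S^{n-1}$, $n\geq5$, has a
transitive simple factor of rank at least two, and its other factors act by
complex or quaternionic scalars. That factor is a classical group in its vector
representation, $\G$, $\Spin7$ or $\Spin9$~\cite[7.13]{Be}. Two inequivalent
such modules of one simple group have dimensions $(6,8)$, $(7,8)$, $(8,8)$,
$(5,8)$ or $(9,16)$. The cohomogeneity on the product of the spheres is $0$ in
the first three cases and $1$ in the last two. It is positive for equivalent
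modules. Adjoining scalars does not affect these statements.
\item[(F5)] An irreducible polar representation of a connected group, of
cohomogeneity at least two, is the isotropy representation of a symmetric space
or its restriction to the semisimple part, or it is one of $\SO2\otimes\G$,
$\SO2\otimes\Spin7$, $\SO3\otimes\Spin7$~\cite{D,EH}. For multiplicities and
principal isotropy groups see~\cite[Ch.~X]{He} and~\cite[\S3]{GL2}.
\item[(F6)] The non-polar irreducible representations of connected groups of
cohomogeneity three are rows 20--22~\cite{St}. Those of cohomogeneity four with
boundary are row~23 and four others with orbit space
$\C^3/(\T^2\cdot\mathfrak S_3)$~\cite[Table~1 and \S1.2]{GL}.
\end{itemize}
We also recall that nested connected groups of equal cohomogeneity have the same
orbits. This is how we shall identify $\tau$ with a row of the table.

Given a representation of $\SP1^k$, decomposed into irreducible summands, call
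the simple factors \emph{vertices}. A vertex \emph{lies in} the summands on
which it acts non-trivially. A summand $(\SO4,\R^4)$ is an \emph{edge}, a
summand $(\SO3,\R^3)$ is an \emph{arrow}, and all other non-trivial summands,
including $(\SP1,\Q)$, are \emph{heavy}. Connectedness refers to this incidence
relation. A \emph{leaf} is a vertex lying in only one summand, which is
$4$-dimensional. A leaf is transitive on the sphere of that summand, so the
summand splits off the orbit space as a half-line.

\begin{lem}\label{circ}
Let a connected group $H$ act on $W_1\oplus\cdots\oplus W_n$, where $n\geq2$ and
$\dim W_i\geq3$. Assume that it is transitive on the product of any $n-1$ of the
unit spheres, but not on the product $P$ of all of them. Then one of the
following holds.
\begin{enumerate}
\item[(a)] All $\dim W_i\leq4$. The semisimple part of $H$ acts as a cycle, or as
a chain of $n-2$ edges with an arrow or a summand $\Q$ at each end.
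\item[(b)] $n=3$ and $H=\Spin8$ acts on $\R^8\oplus\R^8_+\oplus\R^8_-$.
\item[(c)] $n=2$ and one simple factor of rank at least two is transitive on both
spheres.
\end{enumerate}
\end{lem}

\Pf Suppose $\dim W_1\geq5$, and let $S$ be the factor given by (F4). It is not
transitive on the product of the spheres on which it acts non-trivially, since
otherwise $H$ would be transitive on $P$. For $n=2$ this is~(c). For $n\geq3$,
(F4) shows that $S$ has three inequivalent modules among the $W_i$. Then
$S=\Spin8$, and triality gives (b).

Suppose all $\dim W_i\leq4$. The products of spheres are simply connected, so
the semisimple part of $H$ satisfies the hypothesis too. Its representation is
therefore connected and has no leaves, and every vertex lies in at least two
summands. Hence it contains a cycle or a chain as in (a). These are not
transitive on their products of spheres, so there are no other summands. \EPf

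Assume in addition that $\dim P/H=1$. Then $P/H$ is an interval, whose ends are
faces, of multiplicities $m_0$ and $m_1$ say. The stabilizer of a generic point
of $W_i^\perp$ acts on $W_i$ with a sector of some angle $\pi/g_i$ as orbit
space, and
\begin{equation}\label{sector}
\dim W_i=2+g_i(m_0+m_1)/2.
\end{equation}
By (F1) the numbers $g_i$ are metric invariants. In case (a), each summand $\Q$
must carry its own circle factor of $H$. We have $g_i=1$ for cycles, for arrows
and in case (b), and $g_i=2$ for the $4$-dimensional summands of a chain.
These remarks apply also to slices of $\tau$ with disconnected isotropy group
preserving the $W_i$, because a flip of the interval would create a face of
multiplicity zero.

\subsection{General setting}
Put $K=G^0$. By (F3) we may assume that $G$ is generated by $K$ and
\emph{reflections}, that is, elements that act on $V/K$ as reflections.

Remove the summands containing leaves repeatedly, and split the rest into
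connected components. This gives $V=V_0\oplus\cdots\oplus V_s$ with
$V/K=\prod V_i/K$. Here $V_0$ is polar and $G$-invariant, and the other $V_i$
are connected, non-polar, without leaves, and permuted by $G$. Since
$\dim V_i/K\geq2$ for $i>0$, a reflection preserves all factors and acts
non-trivially on just one. Thus $X=\prod V_i/G$, and by (F1) the representation
$\tau$ is orbit-equivalent to the corresponding direct product. So we assume:
\begin{itemize}
\item[(N1)] $V$ is connected and non-polar, without leaves or trivial summands.
\end{itemize}

Suppose two vertices act as $\SO4\otimes1$ on a subspace $\R^4\otimes\R^3$ and
trivially on its complement. This subspace has cohomogeneity at least three, so
all reflections preserve it, and $G$ acts on it through $\OG4\times\SO3$. The
isometry $(\R^4\otimes\R^3)/\SO4=(\R^3\otimes\R^3)/\OG3$ is $\SO3$-equivariant.
We can thus replace the two vertices by $\OG3$ without affecting $X$ or (N1), and
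assume:
\begin{itemize}
\item[(N2)] there is no such pair of vertices.
\end{itemize}

Call $V$ a \emph{graph} if it has no heavy summands. In that case let $\beta(V)$
be its first Betti number plus the number of arrows. The following heavy
representations, all of them polar, play a special role:
\begin{equation}\label{six}
\Q,\quad \R^5,\quad \R^8=[\C^2\otimes\C^4]_{\R},\quad \R^3\otimes\R^3,\quad
\R^4\otimes\R^3,\quad \R^4\otimes\R^4.
\end{equation}
The \emph{degree} of a vertex in an irreducible summand is the dimension of its
tensor factor $\C^n$.

\subsection{Connected case}
We first determine when $V/K$ has boundary.

\begin{lem}\label{bdry}
If $V/K$ has boundary, then $V$ is a graph with $\beta(V)\leq2$. Moreover, every
heavy representation has finite effective principal isotropy.
\end{lem}

\Pf Let $C\subset K$ be a circle. Call a vertex active if $C$ projects
non-trivially to it. For an invariant subspace $U$, let $s(U)$ be its number of
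active vertices and $2n(U)$ the codimension of $U^C$. If $C$ fixes a principal
point of $U$, then $n(U)\leq s(U)$. If the principal isotropy of $V$ is finite
and there is a face, then by (F3) its isotropy group has identity component $S^1$
or $S^3$. A maximal torus of it gives $n(V)=s(V)+1$. So boundary always provides
a circle with
\begin{equation}\label{count}
n(V)\leq s(V)+1.
\end{equation}

Let $U$ be heavy with $s=s(U)\geq1$ and $n(U)\leq s+1$. An active vertex of degree
$m$ gives $\dim U^C\leq\dim U/m$. Hence $2^s\leq\dim U\leq4(s+1)$, and
$\dim U\leq3(s+1)$ if some active degree exceeds $2$. Further, $U^C=0$ if $s=1$
and the degree is even, and $\dim U^C\leq\dim U/4$ if $s=3$ and the three degrees
are $2$. This leaves the representations~(\ref{six}) with all vertices active, and
$\R^4\otimes\R^3$ with only the vertices of $\R^4$ active. For these, $\dim U^C$
is at most $0,1,2,3,4,6$ and $6$, respectively, which means $n(U)\geq s+1$.
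So $n(U)\geq s(U)+1$ for every heavy $U$ with an active vertex, with equality only
in the cases listed. The second assertion follows.

An edge with one active vertex also has $n=s+1$. An arrow with an active vertex
has $n=s$, and an edge with two has $n\geq s-1$. Consider a connected component,
with $j$ vertices, of the hypergraph induced on the active vertices. Its summands
satisfy $\sum(s(U)-1)\geq j-1$, with equality only for a tree.

If they are all arrows or edges with two active vertices, the component is all of
$V$. Then $n(V)-s(V)\geq\beta(V)-1$, and we are done. Otherwise every component
contains a summand $U$ with $n(U)\geq s(U)+1$ that is heavy or an edge with one
active vertex, so it contributes at least $1$ to $n(V)-s(V)$. By~(\ref{count})
there is a single component. It is a tree, $n(U)=s(U)+1$, and its other summands
are edges with two active vertices. Since there are no leaves, there are no such
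edges. So the active vertices lie only in $U$, and each of the equality cases
contradicts (N1) or (N2). \EPf

We return to these graphs in Subsection~\ref{graphs}. Until then \emph{we assume
that $V/K$ has no boundary}.

\subsection{Disconnected case}
By (F2) the principal isotropy of $G$ is trivial. Each reflection is represented by
a \emph{nice involution} $w\in G$~\cite[\S4]{GL}. It fixes a $K$-principal point
and acts on the normal space there as a hyperplane reflection. So $K\cdot V^w$ has
codimension one, and
\begin{equation}\label{nice}
\dim V^{-w}=\dim\mathfrak k^{-w}+1.
\end{equation}
Now call a vertex \emph{active} if $w$ does not centralize it. We say that $w$ is a
\emph{block reflection} if, for $p=3$ or $4$, its active vertices act as
$\SO p\otimes1$ on a subspace $\R^p\otimes\R^p$, the involution $w$ acts there as
$r\otimes1$ with $r$ a hyperplane reflection, and both act trivially on the
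complement.

\begin{lem}\label{refl}
A nice involution $w$ preserves the isotypic components of $V$. If it is not a block
reflection, then all vertices are active and one of the following holds.
\begin{enumerate}
\item[(a)] $V=\R^7$.
\item[(b)] $V$ consists of three tails attached to one vertex and has at least one edge.
\item[(c)] $V=U\oplus T$, where $U$ is in~(\ref{six}) and $w$ acts trivially on $U/K$.
Either $T$ is a tail attached to a vertex of $U$, or $T=\R^4$ is an edge between two
vertices of $U$ and $U$ is $\mathrm S^2_0\R^4$, $\R^4\otimes\R^3$ or $\R^4\otimes\R^4$.
If $T$ is irreducible, $w$ acts on it as a hyperplane reflection.
\end{enumerate}
\end{lem}

\Pf We first prove, for any decomposition $V=U\oplus U'$ invariant under $K$ and $w$:
\begin{equation}\label{dich}
\text{if $w$ acts non-trivially on $U/K$, then $w=1$ on $U'$.}
\end{equation}
The non-principal points of $U$ have codimension at least two. So we can choose a
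principal point $(q,y)\in V^w$ with $q$ principal in $U$. The normal space there is
isomorphic to $\nu_q(Kq)\oplus\nu_y(K_qy)$. If $w$ is non-trivial on the first
summand, it is trivial on the second. It then lies in a principal isotropy group of
$\langle K_q,w\rangle$ on $U'$. But $U'/K_q$ has no boundary, so (F2)
gives~(\ref{dich}). In that situation no active vertex lies in $U'$.

Give a vertex the weight $\omega=0$ if it is inactive, $\omega=2$ if it is active and
preserved by $w$, and $\omega=\frac32$ if $w$ moves it. The weights add up to
$\dim\mathfrak k^{-w}$. Write $V$ as a direct sum of irreducible $K$-modules permuted
by $w$. Suppose two of them, $U$ and $wU$, are exchanged. The condition that the two
components have corresponding orbits must have codimension one, so $U$ is $\R^3$,
$\R^4$ or $\Q$. By~(\ref{dich}) and~(\ref{nice}), $\sum\omega=\dim U-1$, and the active
vertices lie only in $U\oplus wU$. By (N1), $V$ is $2\R^3$ or $2\R^4$, and both have
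boundary. So $w$ preserves every summand.

For a heavy summand put $\epsilon(U)=\dim U^{-w}-\sum_{v\in U}\omega(v)$. By
Lemma~\ref{bdry} this equals $\dim\nu_q(Kq)^{-w}$, so it is $0$ or $1$. Suppose $U$ has
$a$ exchanged pairs of vertices, of degrees $m_i$, and $b$ vertices of weight $2$, of
degrees $n_j$, with $a+b>0$. Write $m=\prod m_i$, $n=\prod n_j$ and $\dim U=Dm^2n$.
Computing factor by factor, the trace of $w$ on $U$ vanishes if $n$ is even, and has
absolute value at most $Dm$ if $n$ is odd. Therefore
\[ Dm^2n\leq6a+4b+2\quad(n\text{ even}),\qquad
   Dm(mn-1)\leq6a+4b+2\quad(n\text{ odd}). \]
For even $n$ the solutions are $\Q$, $\R^8$, $\R^4\otimes\R^3$ and $\R^4\otimes\R^4$,
with all vertices active. For odd $n$, the number $D$ is the dimension of a real
irreducible representation of the inactive vertices, so $D\neq2$. The solutions with
$D=1$ are $\R^5$, $\R^7$, $\R^3\otimes\R^3$, $\R^4\otimes\R^3$ and $\R^4\otimes\R^4$.
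The others are $(m,n,D)=(1,3,3)$, $(2,1,4)$ and $(2,1,3)$, with $\epsilon=1$, $1$ and $0$.

If some $\epsilon(U)=1$, then~(\ref{dich}) and (N1) show that $V=\R^7$ or $w$ is a block
reflection. So assume that all $\epsilon(U)$ vanish. Let each summand pay each of its
active vertices $v$ as follows. A heavy summand pays $\omega(v)$, an edge whose ends are
exchanged pays $\frac12$, and any other edge or arrow pays $1$. Since $w^2=1$, the two
ends of an edge have equal weights, and no summand $U$ pays more than $\dim U^{-w}$ in total.

Every vertex receives at least its weight. This is clear if it lies in a heavy summand,
and follows from (N1) if its weight is $2$. In the remaining case $V=l\R^4$, and $l\geq4$
because there is no boundary. By~(\ref{nice}), the total overpayment is at most $1$. If it
equals $1$, every summand $U$ pays exactly $\dim U^{-w}$.

Suppose a heavy summand $U$ has active vertices. By (N1) and (N2), one of them lies in
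another summand. This causes an overpayment of at least $1$. Equality holds only for an
arrow, an edge with exchanged ends, or an edge with just one end in $U$. So there is exactly
one such summand, and no further overpayment. An edge with exchanged ends gives (c) if all
vertices of $U$ are active. Otherwise it gives, by~(\ref{dich}), a block reflection on
$\R^4\otimes(\R^3\oplus\R)$. An edge leaving $U$ must continue through vertices that lie in
exactly two summands, neither of them heavy, until it ends in an arrow. This, like the case
of an arrow, gives (c).

Suppose finally that no heavy summand has an active vertex. Active vertices exist
by~(\ref{nice}), so $V$ is a graph with all vertices active. Either $V=4\R^4$, or all weights
are $2$. In the latter case the overpayment is $b_1+\beta(V)-2$, where $b_1$ is the first
Betti number. Graphs with $\beta\leq2$ have boundary, so $b_1=0$ and there are three arrows.
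This gives (b) or $V=3\R^3$. On $4\R^4$ and $3\R^3$, the involution $w$ is a block
reflection. \EPf

\subsection{Orbit spaces without boundary}
The next lemma holds for arbitrary connected groups.

\begin{lem}\label{top}
Let $(K,V)$ and $(K',V')$ be effective representations of connected compact groups with
the same orbit space $Y$, and assume $\partial Y=\varnothing$. Then $K$ and $K'$ have the
same dimension, centers of the same dimension, and the same number of simple factors. In
particular, if $K$ is of type $\SP1^k$, so is $K'$.
\end{lem}

\Pf By (F2), $\dim K=\dim K'$, and the dimension $\iota(y)$ of the isotropy group over
$y\in Y$ is the same for both actions. Let $Y_0=\{\iota=0\}$, with preimage $V_0\subset V$.

At a point $p\notin V_0$, let $E$ be the non-trivial part of the slice representation of
$K_p^0$. Since $E/K_p^0$ has no boundary, this action is not polar, and
$\dim E\geq\dim K_p+3$. For a torus $\dim E$ is even. Hence either $\dim E\geq6$, or $K_p^0$
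is a circle and $\dim E=4$. The points of the second kind form a submanifold $\Sigma$ of
codimension $4$. Its image $Y_1$ is determined by $Y$: it is the set of points with
$\iota=1$ near which $Y\setminus Y_0$ has codimension $3$.

The complement of the open set $V_0\cup\Sigma$ has codimension at least $6$. So, with
rational coefficients, $H^i_K(V_0\cup\Sigma)=H^i(BK)$ for $i\leq4$. The normal bundle of
$\Sigma$ is invariantly oriented by the Pfaffian of a generator of the circle, because in
dimension $4$ the Pfaffian is an even function.

Its equivariant Euler class is not a zero divisor, by the argument of Atiyah and
Bott~\cite[\S13]{AB}. Indeed, a component of $\Sigma$ has the form $K\times_{N(C)}\Sigma'$,
where the circle $C$ fixes $\Sigma'$. Its equivariant cohomology injects into that of
$\Sigma'$ for a maximal torus $C\times T'$ of $N(C)$, which is $H^*_{T'}(\Sigma')[t]$. On each
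component of $\Sigma'$ the Euler class has leading term $ct^2$ with $c\neq0$.

Since $H^*_K(V_0)=H^*(Y_0)$, the Gysin sequence now gives
\[ b_2(BK)=b_2(Y_0),\qquad b_4(BK)=b_4(Y_0)+b_0(Y_1). \]
The same holds for $K'$. If the center has dimension $z$ and there are $s$ simple factors,
the left-hand sides are $z$ and $s+z(z+1)/2$. This proves the first assertion. A semisimple
group of dimension $3k$ with $k$ simple factors is of type $\SP1^k$. \EPf

\subsection{Blocks}
Assume that all nice involutions are block reflections. We show that $\tau$ is
orbit-equivalent to a standard representation.

Consider two block reflections with different sets of active vertices. Their subspaces are
orthogonal, unless both equal one irreducible summand $\otimes^3\C^2$ or $\R^4\otimes\R^4$.
In the latter case (N1) shows that only three vertices are involved, and the two reflections
generate $\mathfrak S_3$. Thus
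\[ V=V_0\oplus B_1\oplus\cdots\oplus B_r,\qquad G=K\cdot N_1\cdots N_r, \]
where $(N_i,B_i)$ is as in the table of blocks, $N_i$ acts trivially on $B_i^\perp$, and $G$
acts on $B_i$ through $N_i\cdot Z_i$. Let $C_i=B_i/(N_i\cdot Z_i)$, a Weyl chamber of type
$\sf B_3$, $\sf B_4$ or $\sf F_4$. Call its walls long or short as in Subsection~\ref{std}.
Then $\partial X$ is the union of the preimages of the short walls under the maps $X\to C_i$.

Write $W=W_0\oplus\cdots\oplus W_r$ according to (F1), and fix $i>0$. The map $W_i\to C_i$ is
a submetry onto a flat orbifold. As in~\cite[\S2]{GL2} and~\cite[\S3.6]{GG}, the components of
its fibers form an isoparametric foliation.

The preimage of a long wall has codimension $2$ in $V$, and its generic points lie over
$X\setminus\partial X$. There $c_V=c_W$, so the preimage has codimension $2$ in $W$ as well. The
preimage of a short wall has codimension at least $2$ in $W$, by (F3). Hence the fibers are
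connected, and $C_i$ is the chamber of the foliation. By Thorbergsson's theorem~\cite{Th}, an
irreducible isoparametric foliation of codimension at least three consists of the orbits of the
isotropy representation $\hat H$ of a symmetric space. The group $H$ acts on $W_i$ through
$\hat H$ (compare~\cite[\S3]{GL2}), and the long walls have multiplicity one.

So $(\hat H,W_i)=(L_i\cdot Z_i,E_i)$ for a block, with short walls belonging to short roots,
apart from two possible exceptions. The first is $(\U p,\mathrm S^2\C^p)$. The second is
$\SP3\cdot\SP1$ with the short walls of $C_i$ belonging to its long roots.

Let $\mathfrak a\subset W_i$ be a section, and let $\xi\in\hat{\mathfrak h}$ lie in the root
space of a short wall. A generic point of $W$ over that wall lies over a face of $X$. Its
isotropy group is therefore transitive on the normal spheres to the preimage of the wall. These
are curvature spheres of the foliation of $W_i$, times a point of $W_i^\perp$. Hence every
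$H$-invariant polynomial $P$ satisfies
\begin{equation}\label{inv}
dP_{(ha,\,y)}(h\xi a,\,0)=0
\end{equation}
on an open set of $(h,a,y)\in\hat H\times\mathfrak a\times W_i^\perp$. By analyticity this
holds for all $(h,a,y)$.

In the two exceptional cases, $\hat H$ has finite principal isotropy and $\xi$ lies in no proper
ideal of $\hat{\mathfrak h}$. Then~(\ref{inv}) shows that, for generic $y$, the image of
$\mathfrak h_y$ in $\hat{\mathfrak h}$ contains all $\mathrm{Ad}_h\xi$, so it is all of
$\hat{\mathfrak h}$. By (F1), the stabilizer in $K$ of a principal point of $B_i^\perp$ acts
polarly on $B_i$, with orbits of positive dimension. This produces boundary in $V/K$, a
contradiction.

Thus we have a block, and the elements $\xi$ generate the ideal $\mathfrak l_i$.
By~(\ref{inv}), $P$ is invariant under $L_i$ acting on $W_i$ alone. We may therefore enlarge $H$,
without changing its orbits, so that $H=Q\cdot L_1\cdots L_r$, where $Q$ is a connected group
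acting on $W_i$ through $Z_i$. It remains to see that $Q$ is of type $\SP1^l$.

Reduce each block, to get $X=V'/G'$ with $G'=Q\cdot N_1\cdots N_r$. The preimage of $\partial X$
in $V'$ is a union of hypersurfaces. So all faces have multiplicity zero in $V'$, and
$V'/(G')^0$ has no boundary. Since $V/K$ has no boundary, \cite[Prop.~3.1]{GL} provides a
subgroup $G_1$ of finite index in $G$ with $V/G_1=V'/(G')^0$. By (F3), $G_1/K$ acts on $V/K$ as
a group generated by reflections. It contains none, as $V/G_1$ has no boundary. Hence
$V/K=V'/(G')^0$, and Lemma~\ref{top} finishes the argument.

\subsection{The other reflections}
Now let $w$ be as in (a), (b) or (c) of Lemma~\ref{refl}. In case (a), (F6) would give a
reduction to a space of dimension $6$, contrary to (F2).

\subsubsection{Long tails}
We claim that $\Q\oplus\mathcal T_c$, with a finite extension of $\SP1^{c+1}$ containing a
reflection, is not quotient-equivalent to any representation $(H',W')$ all of whose faces have
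positive multiplicity.

Let $W_1'$ correspond to $\Q$, and let $M'$ be the stabilizer of a generic point of its
complement. Then $W_1'/M'$ is a finite quotient of $Y^3$ with a face, and it is not flat. Hence
$\dim W_1'\geq5$, since a circle acting on $\R^4$ with a non-zero fixed vector is polar.
Lemma~\ref{circ} applies to $(H')^0$. The cohomogeneity on $P$ is two, so we are in case (c).
If the two modules are inequivalent, then $\dim W_1'/M'\leq2$. If they are equivalent,
$W_1'/M'$ splits off a half-line, and being a $3$-dimensional cone it is then flat. Both
conclusions are false, and the claim follows.

This excludes $U=\Q$ in Lemma~\ref{refl}(c). It also excludes a tail containing an edge: take the
slice at a generic point of $U^w$. In case (b), choose a tail containing an edge and take the
slice at a generic $w$-fixed point of the other two tails. In both situations the attaching
vertex is reduced to a finite group, so the first edge becomes a summand $\Q$.
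By~(\ref{dich}), $w$ acts on this slice as a reflection.

\subsubsection{Two summands}
We are left with $V=U\oplus\R^p$, where $p=3$ or $4$ and $U\neq\Q$. Then $W=W_1\oplus W_2$, and
$H$ is transitive on the sphere of $W_2$. The summand $W_1$ is irreducible and polar. Its Weyl
group contains that of $(K,U)$, so it is $\sf A_2$, $\sf G_2$, $\sf A_3$, $\sf B_3$, $\sf D_4$,
$\sf B_4$ or $\sf F_4$. Let $M$ be a principal isotropy group of $W_1$, and let $q$ be a generic
point of a section of $U$.

There is an orthonormal basis of $\R^p$ in which $G_q$ acts by sign changes. In this basis the
circle fixing a long wall rotates a coordinate plane, and the Weyl group permutes the axes
transitively. For $\R^4\otimes\R^3\oplus\R^4$ the last two statements involve only the first
three axes. All this is read off from the diagonal forms of the matrices in $U$. For $U=\R^8$ one
uses that $K_q$ is the diagonal quaternion group, whose three cyclic subgroups of order four are
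permuted transitively by the Weyl group.

A conjugate of $w$ lies in $G_q$ and changes one sign. For $\R^4\otimes\R^3\oplus\R^4$ it is not
the fourth, since $w$ is not a block reflection. Hence
\begin{equation}\label{orth}
W_2/M=\R_+^3,\quad\R_+^3\times\R\quad\text{or}\quad\R_+^4.
\end{equation}
By (F3), $\dim W_2\geq6$. The simple factor transitive on the sphere of $W_2$ is not contained
in $M$, so it acts non-trivially on $W_1$.

Let $x\in X$ be generic over a long wall of $U/K$. The circle of that wall can make one
coordinate in $\R^p$ vanish, so $x\in\partial X$ and $c_W(x)>\dim X$. On the other hand, the
isotropy group in $G$ is finite, so $c_V(x)=\dim X$. By (F1), $c_W(x)-c_V(x)$ is the difference of
the multiplicities of the wall in $W_1$ and in $U$. So the wall has multiplicity at least two in
$W_1$. For Weyl groups $\sf B_3$ and $\sf B_4$ this concerns the roots $e_i\pm e_j$.

Now apply (F4) and (F5). The candidates are listed below. The number after each $W_2$ is the
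cohomogeneity $\hat p$ of $M$ on it when all commuting scalars are adjoined to $H$. The half-spin
modules of $\mathfrak{so}(8)$ are covered by triality.
{\small
\[ \begin{array}{|c|l|}
\hline
W_1 & W_2:\ \hat p\\
\hline
\Herm(r,\F),\ r=3,4 & \F^r:\ r\\
\mathfrak{so}(n),\ 6\leq n\leq9 & \R^n:\ \lceil n/2\rceil;\quad
   \text{spin modules for $n=7,9$}:\ 5,\ 12\\
\mathfrak{sp}(3),\ \mathfrak{sp}(4),\ \mathfrak g_2 & \Q^3,\ \Q^4,\ \R^7:\ \geq5\\
\F^r\otimes\F^n,\ r=3,4,\ n\geq r & \F^r:\ r;\quad \F^n\ (n>r):\ r+1;\quad (\SU4,\R^6):\ 3\\
\Lambda^2\C^n,\ 6\leq n\leq9 & \C^n:\ \lceil n/2\rceil\\
\Q\otimes\Q^{10},\ \Q\otimes\Q^{16} & \C^6:\ \geq9;\quad \R^{12}:\ 3\\
\hline
\end{array}\]}
We need $\hat p\leq p\leq4$. If $\hat p=3$, the intersection of $M$ with the semisimple part of
$H$ has only three irreducible summands in $W_2$, so $p=3$ by~(\ref{orth}). Thus $\hat p=p$, and
$\tau$ is orbit-equivalent to an entry of rows 1--5 or 7.

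\subsection{Cycles and paths}\label{graphs}
It remains to treat graphs with $\beta(V)\leq2$. By (N1), such a graph is one of the following:
\begin{itemize}
\item a cycle;
\item a \emph{theta graph}, made of three arcs joining two vertices;
\item two \emph{ends}, each an arrow or a cycle (a \emph{loop}), joined by a chain of $c\geq0$
edges. With two arrows we call it a \emph{path}.
\end{itemize}
The normalizer of $K$ in $\OG V$ is generated by $K$, the automorphisms of the graph, and the
groups $\OG m$ acting on $m$ equivalent summands.

Let $h$ denote the product of the quaternions along a cycle or an arc. Move the entries of a
spanning tree to positive real numbers. One sees that generic $K$-orbits are separated by the
squared norms of the summands together with the following invariants. For a cycle take
$\operatorname{Re}h$. For a theta graph take the three products $\langle h_i,h_j\rangle$. For two
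ends take $\operatorname{Re}h$ for each loop, and $\langle u_1,u_2\rangle$, where $u_i$ is the arrow
or $\operatorname{Im}h$, transported along the chain to a common vertex. These invariants are
algebraically independent, and the normalizer acts linearly on their span. The reflections are the
elements acting there as hyperplane reflections.

In this subsection $V$ is a cycle or a path.

\subsubsection{Two summands}\label{two}
Here $\dim X=3$. If $\tau$ is irreducible, it is in rows 20--22. Otherwise $g_1=g_2$, so
$\dim W_1=\dim W_2$ by~(\ref{sector}). By Lemma~\ref{circ} and (F4), $W$ is the double of $\R^n$,
$\C^n$ or $\Q^n$; the double of $(\Spin9,\R^{16})$ has cohomogeneity four. So $\tau$ is standard, or
in row~17, or in row~2 with $n=1$. We have $g_i=1$ only for $2\R^n$.

\subsubsection{More summands, all invariant}\label{noswap}
We apply Lemma~\ref{circ} and compare the numbers $g_i$. For a cycle they all equal $1$, or all equal
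$2$ if $G$ changes the sign of $\operatorname{Re}h$. In the first case $\tau$ is a cycle or row~10
with $m=1$. In the second it is row~18. For a path they are $(1,2,\ldots,2,1)$ or twice that. The
second pattern does not occur in Lemma~\ref{circ}, and the first forces $\tau$ to be a path.

\subsubsection{Exchanged summands}\label{swap}
A reflection permutes the norms by at most one transposition. So the remaining cases are the
triangle, the path with one edge, and the square.

If $G$ permutes the edges of a triangle transitively, then $\tau$ is irreducible and $X$ is a quotient
of $\C^3/(\Theta_3\cdot\mathfrak S_3)$. Comparing volumes of unit balls in (F6), we get row~23.

Otherwise an exchanged pair of summands is $G$-invariant. It corresponds to an irreducible polar
summand $W_1$ with Weyl group $\sf B_2$. The possibilities, with their multiplicities, are
\begin{gather*}
\R^2\otimes\R^n\ (1,n-2),\qquad \C^2\otimes\C^n\ (2,2n-3),\qquad \Q^2\otimes\Q^n\ (4,4n-5),\\
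\mathfrak{so}(5)\ (2,2),\qquad \Lambda^2\C^5\ (4,5),\qquad \C^{16}\ (6,9).
\end{gather*}
Let $M$ be a principal isotropy group of $W_1$. Let $F$ be the wall on which one member of the pair
vanishes, and $\mu$ its multiplicity in $W_1$.

\emph{The triangle.} Here $W=W_1\oplus W_2$, and $M$ has cohomogeneity two on $W_2$. So every simple
factor transitive on the sphere of $W_2$ acts non-trivially on $W_1$. The slice of $V$ at $F$ is a
cycle of length two. Hence $\dim W_2=\mu+1\geq3$ by~(\ref{sector}), and the isotropy group at $F$ is
transitive on the sphere of $W_2$. The dimension condition leaves
\begin{equation}\label{tri}
\F^n\otimes\F^2\oplus\Herm(2,\F),\quad \R^2\otimes\R^8\oplus\R^7,\quad
\C^2\otimes\C^4\oplus\R^6,\quad \C^{16}\oplus\R^{10},
\end{equation}
and also $\F^3\otimes\F^2\oplus\F^2$. In this last case $F$ is the wall of matrices of rank one, whose
isotropy group is reducible on $\F^2$. So we obtain rows 11, 8, 5 and 19. The argument applies equally
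to the identity component of a slice representation of $\tau$.

In~(\ref{tri}), the projection of $M^0$ to a simple factor $S=\SU n$, $\SP n$, $\Spin7$, $\Spin{10}$
lies, respectively, in
\begin{equation}\label{mbar}
\mathsf S(\U1^2\times\U{n-2}),\quad \SP1^2\times\SP{n-2},\quad \SU3,\quad \U1\cdot\SU4.
\end{equation}
None of these subgroups is transitive on a sphere on which $S$ is transitive, even together with
commuting scalars (a circle, if $S=\SU2$).

\emph{The path with one edge.} The slice at $F$ is $(\U2,\R^3\oplus\C^2)$, up to a finite extension.
So~(\ref{sector}) gives $\dim W_2=2\mu\geq4$. As before, a simple factor acting on $W_1$ is transitive
on the sphere of $W_2$. This leaves $\F^n\otimes\F^2\oplus\F^2$, $\Lambda^2\C^4\oplus\C^4$,
$\C^2\otimes\C^3\oplus\C^3$ and $\Lambda^2\C^5\oplus\C^5$, as well as
$(\SO2\times\SO4,\R^2\otimes\R^4\oplus\R^4)$. In the last three cases $M$ has cohomogeneity at least
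three on $W_2$, instead of two. We obtain rows 2 and 4.

\emph{The square with one transposition.} Write $W=W_1\oplus W_2\oplus W_3$. The sum of any two of
these has a product as orbit space. The slices at generic points of $W_3$ and $W_2$ belong to the
triangle case. So $H$ acts on each of $W_2$, $W_3$ as a full group $\SO N$ with $N\neq4,8$. The simple
factor $S$ acting on $W_2$ is then trivial on $W_3$, so it acts on $W_1\oplus W_2$ as in~(\ref{tri}).
By~(\ref{mbar}), $M$ is not transitive on the sphere of $W_2$. This contradicts the product structure,
so the case does not occur.

\emph{The square with two transpositions.} Now $W=W_1\oplus W_2$, and slices at the walls show that
each $W_i$ is orbit-equivalent to a first summand in~(\ref{tri}). The quotient of a product of principal
orbits is an interval. So some simple factor acts on both summands, as otherwise a torus would be
transitive on that interval.

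For each common factor $S$, let $M_1,M_2\subset S$ be the projections of the two principal isotropy
groups. The dimensions of the spaces $M_1\backslash S/M_2$ add up to at most one. By~(\ref{mbar}), that
dimension is at least one for $\SU2$ and $\SP2$, and at least two for the other groups listed there. For
$S=\Spin8$ it is one if the two $8$-dimensional modules are inequivalent, and four otherwise. So there is
exactly one common factor, and we obtain row 12 or row 9 with $j=2$.

\subsection{End of the proof}
Every $G$-invariant cycle in $V$ corresponds to one of the representations found in
Subsection~\ref{graphs}. We use this to treat the remaining graphs.

\subsubsection{Theta graphs}
By (N2), some arc has length at least two. A non-trivial permutation of the arcs, or a non-scalar element
of $\OG2$ on two parallel edges, has a fixed set of codimension at least two. Sign changes affect an even
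number of the $\langle h_i,h_j\rangle$. So the only possible reflection reverses all three arcs, and then
their lengths are $(1,1,2)$ or $(1,1,3)$.

Suppose there is no reflection. Apply~\ref{noswap} to the two cycles through a longest arc. Either $H$ acts
on every summand as $\SO4$ and $\tau$ is standard, or $\tau$ is row~10 with $m=2$.

Suppose there is a reflection. The graph $(1,1,3)$ contains a square with one transposition, so it does not
occur. For $(1,1,2)$ we have $W=W_1\oplus2W_2$ by~\ref{two}, with $W_1\oplus W_2$ in~(\ref{tri}). Moreover
\[ 2W_2/M=\R^2\times(2\R^3/\SO3), \]
and $W_2/M$ is a half-plane. The latter condition excludes the last two entries of~(\ref{tri}). For
$W_2=\R^7$, the group $\SU3$ has cohomogeneity six on $2W_2$, instead of five. For $W_2=\R^3$, the group
$\SO2$ has no face of positive multiplicity on $2W_2$. What remains is row~13.

\subsubsection{The connecting chain}\label{chain}
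Let $V$ have two ends, at least one of them a loop. On each loop choose a generic point with
$\operatorname{Im}h=0$, and let the other components be zero. The slice at this point is a path with the
same chain and with all summands invariant. Its new arrows are the normal spaces to the faces
$\operatorname{Im}h=0$ of the loops.

If $c\geq1$, then~\ref{noswap} shows that the slice of $W$ is a path too. In particular, $H$ acts on each
summand of the chain as $\SO4$, an arrow of $V$ corresponds to $\R^3$, and the faces
$\operatorname{Im}h=0$ have multiplicity two.

\subsubsection{Two loops}
There are no reflections. Indeed, an element that acts as a reflection on the invariants of one loop, and
trivially on those of the other, also changes the sign of $\langle u_1,u_2\rangle$. An element trivial on
both fixes $\langle u_1,u_2\rangle$, and an exchange of the loops has codimension at least three. So each
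loop corresponds to a cycle, to $2\R^n$, or to row~10 with $m=1$.

If no simple factor of rank at least two occurs, $\tau$ is standard. By~\ref{chain}, this is the case for
$c\geq1$. Otherwise $c=0$, and one such factor acts on both loops, since $X$ is not a product. It is
transitive on the product of the spheres of a spanning tree. By (F4) and Lemma~\ref{circ}(b), both loops
have length two, so $\dim X=7$. The candidates are row~9 with $j=0$ and $(\Spin7,2\R^7\oplus2\R^8)$. The
latter has cohomogeneity at least nine.

\subsubsection{A loop and an arrow}
First let $c=0$. Write $W=W_L\oplus W_u$, and let $\mu$ be the multiplicity in $W_L$ of the face
$F=\{\operatorname{Im}h=0\}$. The slice at $F$ shows that $\dim W_u=\mu+1\geq3$, and that the isotropy group
at $F$ is transitive on the sphere of $W_u$. A principal isotropy group of $W_L$ has cohomogeneity two on
$W_u$. So every simple factor $S$ transitive on that sphere acts non-trivially on $W_L$.

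Since $G$ fixes the base vertex of the loop, the possibilities for $W_L$ are as follows.
\begin{itemize}
\item A cycle. Then $\mu=2$ and $\tau$ is standard.
\item $2\R^3$, $2\C^2$ or row 18. Then $\mu=1$, which is impossible.
\item Row 10 with $m=1$. Then $\Spin8$ would act non-trivially on $\R^7$, which is impossible.
\item A representation $W_1\oplus W_2$ in~(\ref{tri}). The orbit space of $W_1\oplus W_u$ is a product,
which contradicts~(\ref{mbar}).
\item $2\R^n$ with $n\geq5$. Then $\dim W_u=n-1$, so $S=\Spin7$. This is row~8 with $j=0$.
\item $2\C^n$ with $n\geq3$. Then $\dim W_u=2n-2$, so $n=4$. This is row~6.
\item $2\Q^n$ with $n\geq2$, or rows 20--22.
\end{itemize}
In the last item, the isotropy group at $F$ projects to a proper subgroup of $\SP n$ or $\Spin9$. Its
transitivity forces $S=\SU2$, which excludes row~22. We now use~(\ref{hemi}).

For $2\Q^n$ the multiplicities are $3$ and $4n-5$, so $\dim W_u=4$. Let $\R^4\subset Y^6$ record the
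Hermitian product of the two vectors. The group $H/\SP n$ is transitive on the spheres of $\R^4$ and of
$W_u$, with cohomogeneity one on their product. Lemma~\ref{circ}(a) gives rows 14 and 15.

In row~21, $S$ acts irreducibly on $\R^5\subset Y^6$, and the isotropy group of no face projects onto $S$.
In row~20, only that of the face of multiplicity two does. So $W_u=\R^3$, and we obtain row~16 with $c=0$.

Finally let $c\geq1$. By~\ref{chain}, $W_u=\R^3$. The slice at a generic point of the chain belongs to the
case $c=0$, so $W_L$ is a cycle or row~20. By~\ref{chain} again, $\tau$ is standard in the first case, and
it is row~16 in the second. This completes the proof of the Theorem. \EPf

\end{document}
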